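\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\Wev{\cW^{\mathrm{ev}}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\so{\mathfrak{so}}
\def\gsp{\mathfrak{sp}}
\def\osp{\mathfrak{osp}}
\def\ve{\varepsilon}
\allowdisplaybreaks

\begin{document}
\pagestyle{plain}

\title{Rational quotients of the even spin $\cW_{\infty}$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lisse, rational quotient of the two-parameter vertex algebra of type $\cW(2,4,6,\dots)$ is either a Virasoro minimal model, or lies on the truncation curve of $\cW^{\ell}(\gsp_{2n})$, $\cW^{\ell}(\so_{2n})^{\Z_2}$, or $\cW^{\ell}(\osp_{1|2n})^{\Z_2}$. The proof extends a degenerate module of the type $D$ principal $\cW$-algebras to two parameters, and studies its fusion powers. As an application, an orthosymplectic $Y$-algebra can be lisse and rational only where it degenerates to the Virasoro algebra or meets one of these three families.
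\end{abstract}

\maketitle

\section{Introduction}

Let $\cW^{\ell}(\mathfrak g)$ be the principal $\cW$-algebra of a simple Lie algebra $\mathfrak g$ at level $\ell$, and let $\cW_{\ell}(\mathfrak g)$ be its simple quotient. Arakawa \cite{A1,A2} proved the prediction of \cite{FKW} that $\cW_{\ell}(\mathfrak g)$ is lisse and rational at every nondegenerate admissible level. Many other rationality theorems are deduced from this one, by recognizing a coset or an orbifold as a principal $\cW$-algebra. Such isomorphisms are best explained by two-parameter algebras, of which both sides are quotients.

This raises the converse question of whether a two-parameter algebra has rational quotients which are not of principal type. For the algebra of type $\cW(2,3,\dots)$ the question was asked by Linshaw \cite{L3}, and it is recorded again in \cite{CKL}. The present paper is concerned with the even spin case.

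\subsection{Even spin $\cW_{\infty}$-algebra}
Kanade and Linshaw \cite{KL} constructed a vertex algebra $\Wev(c,\lambda)$ of type $\cW(2,4,6,\dots)$ over $\C[c,\lambda]$, whose existence had been predicted in \cite{CGKV}. Along certain plane curves, called truncation curves, it has strongly finitely generated quotients. Creutzig and Linshaw \cite{CL} showed that the orthosymplectic $Y$-algebras of Gaiotto and Rap\v{c}\'ak \cite{GR1} give four families of such curves, each indexed by two integers. Among them are the three series
\begin{equation}\label{three}
\cW^{\ell}(\gsp_{2n})\ \ (n\geq 1),\qquad \cW^{\ell}(\so_{2n})^{\Z_2}\ \ (n\geq 2),\qquad \cW^{\ell}(\osp_{1|2n})^{\Z_2}\ \ (n\geq 1).
\end{equation}
Type $B$ is included in the first series by Feigin--Frenkel duality. The rational quotients found in \cite{KL,CL} all lie on the curves of \eqref{three}, and these are the three families listed in \cite{CKL}, where rational quotients of $\Wev(c,\lambda)$ are proposed as building blocks for rational $\cW$-algebras of types $B$, $C$, and $D$. These works give sufficient conditions for rationality, and leave open whether there are rational points elsewhere in the plane.

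\subsection{Main result}
We show that there are none.

\begin{thm}\label{main}
Let $\cV$ be the simple quotient of $\Wev(c,\lambda)$ at a point $(c,\lambda)\in\C^2$. If $\cV$ is lisse and rational, then either $\cV$ is generated by its Virasoro field, or $(c,\lambda)$ lies on the truncation curve of one of the algebras \eqref{three}.
\end{thm}

No point of the plane is excluded, and no classification of truncation curves is assumed. We do not determine which levels within the series \eqref{three} are rational. For recent work related to that problem, see the classification of quasi-lisse affine vertex algebras in \cite{ADS}, and the lisse, nonrational principal $\cW$-algebra of type $D_4$ in \cite{AV}.

\subsection{Degenerate fields and their fusion powers}
The starting point is the principle used in \cite{KL} to prove free generation and the commutativity of the Zhu algebra: an algebraic identity which holds on infinitely many truncation curves holds on the whole plane. We apply it to a module. The vector representation of $\so_{2n}$ gives a $\cW^{\ell}(\so_{2n})$-module $X$ with null vectors at levels $1$, $2$, and $3$. In Section \ref{sec:construction} we continue $X$ in both parameters, and show that off the curves of \eqref{three} it is a module over the {\it simple} quotient $\cV$. In Section \ref{sec:fusion} we bound its fusion rules.

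If $\cV$ is lisse and rational, repeated fusion with $X$ produces a sequence of modules, which must terminate. In Section \ref{sec:constraints}, a Wronskian argument shows that it can terminate only when the parameters satisfy certain linear equations, while the braiding shows that it cannot pass certain other points. We compare these conditions in Section \ref{sec:classification}. Two curves on which the algebra is linear are treated separately in Section \ref{sec:linear}.

Several ingredients come from earlier work. The module $X$ appears in the physics literature as a minimal representation \cite{CGKV}, and our symmetric parameters are those of Proch\'azka \cite{P2}. The series $\psi_M$ and the relation \eqref{HX} are modeled on their type $A$ counterparts \cite{P1,GR2}. Constraints from determinants of four-point functions go back to Vafa \cite{V} and to Mathur, Mukhi, and Sen \cite{MMS}. Lemma \ref{skein} adapts a standard computation with Birman--Murakami--Wenzl algebras \cite{LR,TW}.

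\section{Vertex algebras}

For a homogeneous field $A$ we write $A(z)=\sum_n A_{(n)}z^{-n-1}=\sum_n A_nz^{-n-\mathrm{wt}A}$. Modules are positive energy modules $M=\bigoplus_{n\geq0}M[n]$. When $M$ is simple, $\Delta_M$ denotes its lowest conformal weight.

\subsection{Rational vertex algebras}
Let $\cV$ be simple, lisse, and rational, with $\cV[0]=\C$ and $\cV[1]=0$. We use the following results.
\begin{enumerate}
\item[(R1)] There are finitely many simple $\cV$-modules. Their graded pieces are finite-dimensional, and their lowest weights are rational numbers \cite{Z,DLM}.
\item[(R2)] The $\cV$-modules of finite length form a ribbon fusion category under the fusion product $\boxtimes$. Duals are contragredients, the twist is $e^{2\pi iL_0}$, and the braiding is induced by the skew-symmetry $\cY(v,z)w\mapsto e^{zL_{-1}}\cY(w,e^{\pi i}z)v$ of intertwining operators \cite{H2}.
\item[(R3)] Matrix elements of products $\cY_1(v,1)\cY_2(w,z)$ converge for $0<|z|<1$ and extend to multivalued analytic functions on $\C\setminus\{0,1\}$. As the intermediate module and the intertwining operators vary, they span the same space as the matrix elements of iterates $\cY_3(\cY_4(v,1-z)w,z)$, which converge near $z=1$, and as those of reversed products $\cY_5(w,z)\cY_6(v,1)$, which converge for $|z|>1$ \cite{H1}.
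\end{enumerate}

\subsection{The algebra $\Wev(c,\lambda)$}
We write $\cW$ for the specialization of $\Wev(c,\lambda)$ at a point of $\C^2$, and $\cV$ for its simple quotient. The following facts are proven in Sections 3 and 5 of \cite{KL}.
\begin{enumerate}
\item[(E1)] $\Wev(c,\lambda)$ is freely generated over $\C[c,\lambda]$ by a Virasoro field $L$ of central charge $c$, a primary field $W^4$, and the fields $W^{d+2}=W^4_{(1)}W^d$ for $d=4,6,\dots$. The difference $W^4_{(0)}W^d-\frac{3}{d+2}\partial W^{d+2}$ is a normally ordered polynomial in $L,W^4,\dots,W^d$ and their derivatives.
\item[(E2)] The norm $\cN=W^4_{(7)}W^4$ is a nonzero constant multiple of
$$c(c-1)(c+24)(2c-1)(5c+22)\big(49\lambda^2(c-25)(c-1)-1\big).$$
\item[(E3)] The Zhu algebra of $\cW$ is commutative. Hence $M[0]$ is one-dimensional for every simple module $M$.
\end{enumerate}
If $\cN=0$, then $W^4$ lies in the radical of the invariant bilinear form, and $\cV$ is generated by $L$.

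\begin{lemma}\label{singular}
Let $M$ be a $\cW$-module, and let $S$ be a subspace of $M$ which is stable under $W^4_0$ and killed by $L_n$ for all $n>0$. Then $A_nS=0$ for all $A\in\cW$ and $n>0$.
\end{lemma}

\begin{proof}
Let $\cW'$ be the set of $A$ with this property. It is a subspace stable under $\partial$. For even $d$, let $F_d$ be the span of the normally ordered monomials in the generators and their derivatives in which the weights of the generators add up to at most $d$. All generators have even weight, so $(F_d)_{(j)}F_{d'}\subseteq F_{d+d'-2}$ for $j\geq0$.

We have $F_2\subseteq\cW'$. Suppose that $F_d\subseteq\cW'$. A monomial in $F_{d+2}$ with at least two factors has the form $:AB:$, where $A$, $B$, and all $B_{(j)}A$ with $j\geq0$ lie in $F_d$. For $n>0$, the operator $(:AB:)_n$ acts on $S$ as the sum of the commutators $[B_{n-j},A_j]$ with $-\mathrm{wt}A<j\leq0$. Therefore $:AB:\ \in\cW'$.

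It remains to show that $W^{d+2}\in\cW'$. For $d=2$ this follows from $[L_n,W^4_0]=3nW^4_n$. For $d\geq4$, (E1) shows that on $S$,
$$0=[W^4_0,W^d_n]=\sum_{j=0}^3\binom3j\big(W^4_{(j)}W^d\big)_n=\Big(3-\frac{3(n+d+2)}{d+2}\Big)W^{d+2}_n=-\frac{3n}{d+2}W^{d+2}_n.\qedhere$$
\end{proof}

\subsection{Symmetric parameters}
Let $h_1,h_2,h_3$ be nonzero complex numbers with sum zero, and let $m\in\C$. Put $\mu_i=m/h_i$, $e_1=\mu_1+\mu_2+\mu_3$, and $e_3=\mu_1\mu_2\mu_3$. Consider the rational map $(h,m)\mapsto(c,\lambda)$ given by
\begin{equation}\label{param}
c=\frac12\prod_{i=1}^3(1+\mu_i)=\frac{1+e_1+e_3}{2},\qquad
7(c-1)(5c+22)\lambda=3c+2-\frac{2(2c-1)(c+24)}{7e_1+e_3}.
\end{equation}
It is invariant under rescaling $(h,m)$ and under permuting the $h_i$. The curves of \eqref{three} are parametrized as follows \cite{P2,CL}:
\begin{equation}\label{curves}
\begin{aligned}
&\cW^{\ell}(\so_{2n})^{\Z_2}: && m=(2n-1)h_1, && \ell+2n-2=-h_3/h_2,\\
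&\cW^{\ell}(\gsp_{2n}): && m=2nh_1-h_2, && \ell+n+1=-h_3/(2h_2),\\
&\cW^{\ell}(\osp_{1|2n})^{\Z_2}: && m=2nh_1.
\end{aligned}
\end{equation}
To match the normalization of $\lambda$, note that in the first line $e_1=2n-1+\frac{n-c}{2n(n-1)}$. Substituting this into \eqref{param} gives the formula for $\lambda$ in \cite[Theorem 6.3]{KL}.

We call $(h,m)$ {\it principal} if
\begin{equation}\label{principal}
m=Nh_i\quad\text{or}\quad m=2Nh_i-h_j,\qquad\text{for some } N\in\Z_{\geq0} \text{ and } i\neq j.
\end{equation}
The cases $m=0$, $m=h_i$, and $m=-h_j$ have $c=\frac12$, $1$, and $0$, respectively. All other cases appear in \eqref{curves} up to a permutation. We also define two curves
$$\Gamma_1:\ 7(c-1)(5c+22)\lambda=3c+2,\qquad \Gamma_{1/2}:\ 49(c-1)(5c+22)\lambda=19c-34.$$

\begin{lemma}\label{cover}
Every point $(c,\lambda)\notin\Gamma_1\cup\Gamma_{1/2}$ with $\cN\neq0$ is of the form \eqref{param}.
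\end{lemma}

\begin{proof}
Off $\Gamma_1$, the second equation determines a nonzero value of $7e_1+e_3$. Together with the first equation this determines $e_1$ and $e_3$, and $e_3=0$ only on $\Gamma_{1/2}$. Let $\mu_i$ be the roots of $t^3-e_1t^2-e_3$, and take $h_i=1/\mu_i$ and $m=1$.
\end{proof}

\section{Main construction}\label{sec:construction}

In this section we rescale the parameters so that $(h_1,h_2,h_3)=(a,b,-1)$, where $a+b=1$. Put
\begin{equation}\label{constants}
\ve=ab,\qquad \Delta=\frac{1-m}{2},\qquad \alpha=\frac{(2-m)(3-m)-6\ve}{5},\qquad \beta=\frac{3(7-7\ve-3m^2)}{5}.
\end{equation}
The formula for the central charge becomes
\begin{equation}\label{cc}
\ve c=\Delta(m^2+m+\ve).
\end{equation}
The quasi-primary field $\Lambda=\ :LL:-\frac{3}{10}\partial^2L$ satisfies $L_2\Lambda=\frac{5c+22}{5}L$ and $\Lambda_{(7)}\Lambda=\frac{c(5c+22)}{10}$. For $\rho\in\C$, let
$$U=\rho W^4+\frac{5\beta}{5c+22}\Lambda.$$
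Then
\begin{equation}\label{LU}
[L_n,U_j]=(3n-j)U_{n+j}+\frac{\beta}{6}(n^3-n)L_{n+j}.
\end{equation}
Given a module $X$ with $X[0]=\C x$ and $L_0x=\Delta x$, define
\begin{equation}\label{null}
\begin{aligned}
s_0&=U_0x-\tfrac12\alpha\Delta x, &\qquad s_2&=U_{-2}x-(\Delta+1)L_{-1}^2x+2\ve L_{-2}x,\\
s_1&=U_{-1}x-\alpha L_{-1}x, & s_3&=U_{-3}x-L_{-1}^3x+3\ve L_{-3}x.
\end{aligned}
\end{equation}

\begin{thm}\label{degenerate}
Suppose that $(h,m)$ is not principal, and that \eqref{param} defines a point with $\cN\neq0$. Then there exist $\rho\neq0$ and a simple, self-dual $\cV$-module $X$ of lowest weight $\Delta$ in which $s_0=s_1=s_2=s_3=0$.
\end{thm}

\subsection{Step 1: The type $D$ curves}

\begin{lemma}\label{virsing}
If $s_0=0$, then $L_1s_1=L_2s_2=0$, $L_1s_2=5s_1$, $L_1s_3=6s_2$, and $L_2s_3=9s_1$.
\end{lemma}

\begin{proof}
By \eqref{LU} and the Virasoro relations, the formulas for $L_1s_1$ and $L_1s_3$ are immediate. Those for $L_1s_2$, $L_2s_3$, and $L_2s_2$ amount to
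$$5\alpha=(\Delta+1)(4\Delta+2)-6\ve,\qquad 9\alpha+\beta=18\Delta+6-15\ve,$$
$$(4\alpha+\beta)\Delta=6\Delta(\Delta+1)-\ve(8\Delta+c).$$
These follow from \eqref{constants} and \eqref{cc}.
\end{proof}

\begin{lemma}\label{quadratic}
If $c\neq0$ and $A\in\cW[4]$ is quasi-primary, then
$$(A_3A_{-3}-4A_2A_{-2}+5A_1A_{-1})x=\frac{8\Delta}{c}\,(A_{(7)}A)\,x.$$
\end{lemma}

\begin{proof}
We have $A_{(6)}A=0$ and $A_{(5)}A=\frac8c(A_{(7)}A)L$. The eigenvalue on $x$ of
$$[A_n,A_{-n}]=\sum_{j\geq 0}\binom{n+3}{j}(A_{(j)}A)_0$$
is an odd polynomial in $n$. The term $j=7$ is odd and vanishes for $n=1,2,3$. The remaining terms form an odd polynomial of degree at most five, whose coefficient of $n^5$ is $\frac{1}{120}\cdot\frac{8\Delta}{c}A_{(7)}A$. The functional $P\mapsto P(3)-4P(2)+5P(1)$ kills $n$ and $n^3$, and sends $n^5$ to $120$.
\end{proof}

\begin{lemma}\label{typeD}
Let $m=(2n-1)a$, with $n$ large and $a$ generic. Then there exist $\rho\in\C$ and a $\cW$-module $X$ with $X[0]=\C x$ and $X[1]=\C L_{-1}x$, in which all the vectors \eqref{null} vanish. Moreover,
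\begin{equation}\label{rho}
\rho^2\cN=\Theta,\qquad\text{where}\quad \Theta=-\frac{cm}{8\ve(5c+22)}\prod_{i\neq j}(m-2h_i+h_j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{curves}, $\cW$ maps to $\cW^{\ell}(\so_{2n})$ with $\ell+2n-2=1/b$. Let $X$ be the Drinfeld--Sokolov reduction of the Weyl module induced from the vector representation. By the character formula for such reductions \cite{FKW,AF}, its lowest weight is $\frac{(2n-1)b}{2}-(n-1)=\Delta$, and its character is
$$q^{\Delta}\,\frac{(1-q^n)(1-q^{2n-2})}{(1-q)(1-q^{n-1})}\ \chi(\cW^{\ell}(\so_{2n}),q)=q^{\Delta}(1+q+2q^2+3q^3+\cdots).$$
For large $n$ and generic $a$, we have $\cN\neq0$, and the Virasoro Kac determinants at $(c,\Delta)$ are nonzero in levels at most $3$. So $X[1]$, $X[2]$, and $X[3]$ are spanned by Virasoro descendants of $x$, and contain no nonzero vector killed by both $L_1$ and $L_2$.

If $W^4_0x$ were zero, it would follow successively that $W^4_{-1}x$, $W^4_{-2}x$, and $W^4_{-3}x$ vanish, contrary to Lemma \ref{quadratic}. We may therefore choose $\rho$ so that $s_0=0$. Lemma \ref{virsing} then gives $s_1=s_2=s_3=0$.

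By these relations and \eqref{LU}, the eigenvalues of $U_jU_{-j}$ on $x$ for $j=1,2,3$ are
$$2\Delta\alpha^2,\qquad 10\Delta(\Delta+1)\alpha-2\ve\Delta(4\alpha+\beta),\qquad 60\Delta\alpha-3\ve\Delta(6\alpha+4\beta).$$
Lemma \ref{quadratic} now yields
$$U_{(7)}U=\frac{c}{20}\big(m^4-13(1-\ve)m^2-35\ve m+36(1-\ve)^2\big).$$
On the other hand, $U_{(7)}U=\rho^2\cN+\frac{5c\beta^2}{2(5c+22)}$. Solving for $\rho^2\cN$ and using \eqref{cc} gives \eqref{rho}.
\end{proof}

\subsection{Step 2: A recursion for the highest weight}
Let $X$ be as in Lemma \ref{typeD}, and for $v\in\cW$ let $\chi(v)$ be the eigenvalue of $v_0$ on $x$.

\begin{lemma}\label{recursion}
Let $v\in\cW[d]$ with $d>0$. If $d$ is odd, then
\begin{equation}\label{odd}
2\chi(v)=-\sum_{j\geq1}\frac{1}{j!}\chi(L_1^jv).
\end{equation}
For all $d$, we have
\begin{equation}\label{even}
d(d+m-1-a)(d+m-1-b)\,\chi(v)=-\chi(U_1v)+\sum_{j\geq1}\gamma_j\,\chi(L_jv),
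\end{equation}
where the $\gamma_j$ are universal polynomials in $a$ and $m$.
\end{lemma}

\begin{proof}
The map $e^{L_1}(-1)^{L_0}$ induces an anti-automorphism of the Zhu algebra \cite{Z}. Since $\cW[1]=0$, the strong generators can be made quasi-primary by adding total derivatives, and they are then fixed. By (E3) the anti-automorphism is the identity, which gives \eqref{odd}.

For an operator $P$, let $\langle P\rangle$ be the coefficient of $x$ in $Px$, so that $\chi(v)=\langle v(1)\rangle$. We have
$$(U_1v)(1)=[U_1-4U_0+6U_{-1}-4U_{-2}+U_{-3},\ v(1)],$$
and therefore
$$\chi(U_1v)=\langle U_1v(1)\rangle-6\langle v(1)U_{-1}\rangle+4\langle v(1)U_{-2}\rangle-\langle v(1)U_{-3}\rangle.$$
On $X[1]$ we have $U_1=\alpha L_1$, and \eqref{null} replaces the other modes of $U$ by Virasoro modes. Modulo integer multiples of $\chi(L_iv)$ with $i\geq1$,
$$\langle L_1v(1)\rangle\equiv d\chi(v),\quad \langle v(1)L_{-j}\rangle\equiv jd\chi(v),\quad \langle v(1)L_{-1}^j\rangle= d(d+1)\cdots(d+j-1)\chi(v).$$
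The total coefficient of $\chi(v)$ is thus
$$d\big(-5\alpha+4(\Delta+1)(d+1)-(d+1)(d+2)-7\ve\big)=-d(d+m-1-a)(d+m-1-b).\qedhere$$
\end{proof}

\subsection{Step 3: Continuation in two parameters}

\begin{proof}[Proof of Theorem \ref{degenerate}]
Let $\Sigma_0$ be the Zariski open set of pairs $(a,m)$ at which \eqref{param} is defined and $\cN\Theta\neq0$. It contains the given point. Equation \eqref{rho} defines a finite double cover of $\Sigma_0$. The points $(a,m,\rho)$ of Lemma \ref{typeD} have dense image in $\Sigma_0$. Hence they are dense in some irreducible component $\Sigma$ of the cover, and $\Sigma\to\Sigma_0$ is surjective. Lift the given point to $\Sigma$. This defines $\rho\neq0$.

Define a functional $\chi$ by $\chi(\mathbf 1)=1$, by \eqref{odd} in odd weights, and by \eqref{even} in even weights. For even $d$, the coefficient in \eqref{even} vanishes only if $m=(d-2)h_3-h_j$ with $j=1$ or $2$. So the value of $\chi$ on each normally ordered monomial is a rational function on $\Sigma$, regular at all nonprincipal points. By Lemma \ref{recursion}, $\chi$ agrees on a dense set with the highest weight of the module in Lemma \ref{typeD}.

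The assertion that $\chi$ is a character of the Zhu algebra is a family of polynomial identities in these functions. It therefore holds at the given point. Let $X$ be the corresponding simple $\cW$-module. Since $X$ is simple, $s_j$ vanishes if and only if $A_js_j=0$ for all $A\in\cW$. A product of modes of total degree zero acts on $x$ through an element of the Zhu algebra which depends regularly on the point of $\Sigma$. Hence these conditions also follow by density. The module $X$ is self-dual, because $e^{L_1}(-1)^{L_0}$ acts trivially on the Zhu algebra.

Finally, the maximal graded ideal of $\cW$ has no component of weight zero, and is stable under $U_1$ and the $L_j$. By induction on the weight, \eqref{odd} and \eqref{even} show that $\chi$ vanishes on it. So $X$ is a $\cV$-module.
\end{proof}

\section{Fusion with the degenerate module}\label{sec:fusion}

In this section and the next, we keep the hypotheses of Theorem \ref{degenerate}, and we assume that $\cV$ is lisse and rational. For a simple module $M$, let $v_M$ span $M[0]$, and let $u_M$ be the eigenvalue of $U_0$ on $v_M$.

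Let $\cY$ be an intertwining operator of type $\binom{N}{X\,M}$. Write $X(z)=\cY(x,z)$ and $\vartheta=z\partial_z+\Delta$, and put
$$P(t)=t^3+gt,\qquad g=\frac{7-3m^2-12\ve}{20}.$$

\begin{lemma}
We have $[L_n,X(z)]=z^n(\vartheta+n\Delta)X(z)$, and
\begin{equation}\label{HX}
[U_0,X(z)]=P(\vartheta)X(z)-3\ve\sum_{n\geq1}n\big(z^nL_{-n}X(z)-z^{-n}X(z)L_n\big).
\end{equation}
\end{lemma}

\begin{proof}
The first formula says that $x$ is primary. By the commutator formula and \eqref{null},
\begin{align*}
[U_0,X(z)]&=\sum_{j=0}^3\binom3jz^j\,\cY(U_{-j}x,z)\\
&=\big(z^3\partial_z^3+3(\Delta+1)z^2\partial_z^2+3\alpha z\partial_z+\tfrac12\alpha\Delta\big)X(z)-3\ve:\big(z^3\partial L(z)+2z^2L(z)\big)X(z):.
\end{align*}
The normally ordered product equals the sum in \eqref{HX} minus $z\partial_zX(z)$. Collecting the differential operators and using \eqref{constants} gives $P(\vartheta)$.
\end{proof}

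On vectors of a fixed weight killed by all $L_n$ with $n>0$, the operator $\Lambda_0$ is a scalar. Since $\rho\neq0$, Lemma \ref{singular} therefore holds for homogeneous subspaces with $U_0$ in place of $W^4_0$.

\begin{lemma}\label{multone}
Let $M$ be a simple $\cV$-module.
\begin{enumerate}
\item If $N$ is simple and $\cY\neq0$, the coefficient of $v_N$ in $X(z)v_M$ is nonzero, and $u_N-u_M=P(\Delta_N-\Delta_M)$.
\item $X\boxtimes M$ is a direct sum of simple modules with pairwise distinct lowest weights.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $M$ is spanned by words in $U_0$ and the $L_{-n}$, $n>0$, applied to $v_M$. Otherwise, consider the annihilator of their span in the contragredient module. Its lowest nonzero graded piece has positive degree and satisfies the hypotheses of Lemma \ref{singular}. This contradicts simplicity.

Now let $N$ be a sum of simple modules with the same lowest weight, and let $\xi$ be a functional on $N[0]$ which is an eigenvector for $U_0$. Extend $\xi$ by zero to $N$. We claim that if $\xi(X(z)v_M)=0$, then $\xi$ kills the image of $\cY$.

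We have $\xi L_{-n}=0$ for $n>0$. The preceding lemma thus expresses $\xi(X(z)L_{-n}w)$ and $\xi(X(z)U_0w)$ in terms of $\xi(X(z)w)$ and the $\xi(X(z)L_jw)$ with $j>0$. By induction on the degree and on the length of a word, $\xi(X(z)w)=0$ for all $w\in M$. Next, suppose that $\xi\cY(x',z)=0$ for some $x'\in X$. For $A\in\cV$, $j\in\Z$, and $n\ll0$, the Jacobi identity gives
$$\sum_{i\geq0}\binom niz^{n-i}\,\xi\cY(A_{(j+i)}x',z)=0.$$
By descending induction on $j$, we get $\xi\cY(A_{(j)}x',z)=0$. Since $x$ generates $X$, the claim follows.

The claim gives the first assertion of (1), and the second is the top matrix element of \eqref{HX}. For (2), suppose that $N\oplus N'$ is a direct summand with $N,N'$ simple and $\Delta_N=\Delta_{N'}$. Then $u_N=u_{N'}$ by (1). The claim provides a nonzero functional on $N[0]\oplus N'[0]$ which kills the image of a surjective intertwining operator. This is impossible.
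\end{proof}

If $N$ is a simple summand of $X\boxtimes M$, we call $y=\Delta_N-\Delta_M-\frac12$ a {\it channel} of $M$. By Lemma \ref{multone}, channels correspond bijectively to summands.

\subsection{The series $\psi_M$}
Let $e_M=L_{-1}v_M$, and let $f_M:M[1]\to\C$ be the functional defined by $L_1w=f_M(w)v_M$. On $M[1]$, put $K_M=\frac13(U_0-u_M-g-\frac14)$. Define formal series in $u^{-1}$ by
$$r_M=f_M(u^2-K_M)^{-1}e_M,\qquad S_M=\frac m2+\ve r_M,\qquad \psi_M(u)=\frac{u-S_M}{u+S_M}.$$
For the vacuum module, $\psi_{\cV}(u)=(u-\frac m2)/(u+\frac m2)$.

\begin{prop}\label{fusion}
Let $y$ be a channel of $M$, with corresponding summand $N$.
\begin{enumerate}
\item We have
$$\psi_N(u)=\psi_M(u)\cdot\frac{(u-y)(u-y-1)(u+y+a)(u+y+b)}{(u+y)(u+y+1)(u-y-a)(u-y-b)}.$$
\item If $\psi_M(u)=\prod_{i=1}^3\frac{u+y_i}{u-y_i}$, then $y\in\{y_1,y_2,y_3\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X_{ij}:M[j]\to N[i]$ be the components of $X(1)$. We identify $M[0]$ and $N[0]$ with $\C$, and normalize so that $X_{00}=1$. On the $(i,j)$ component, $\vartheta$ acts by $y+\frac12+i-j$. By Lemma \ref{multone}(1), the components $(0,1)$, $(1,0)$, and $(1,1)$ of \eqref{HX} are
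\begin{equation}\label{blocksH}
\begin{gathered}
X_{01}(y^2-K_M)=\ve f_M,\qquad \big((y+1)^2-K_N\big)X_{10}=\ve e_N,\\
K_NX_{11}-X_{11}K_M=\ve(X_{10}f_M-e_NX_{01}).
\end{gathered}
\end{equation}
The commutators with $L_{\pm1}$ give
\begin{equation}\label{blocksL}
\begin{aligned}
X_{01}e_M&=-y-\tfrac m2, &\qquad X_{11}e_M&=e_N-(y+1+\tfrac m2)X_{10},\\
f_NX_{10}&=y+1-\tfrac m2, & f_NX_{11}&=f_M+(y-\tfrac m2)X_{01}.
\end{aligned}
\end{equation}
Write $R_M=(u^2-K_M)^{-1}$ and $R_N=(u^2-K_N)^{-1}$. The first line of \eqref{blocksH} implies
$$A:=X_{01}R_Me_M=-\frac{y+S_M}{u^2-y^2},\qquad B:=f_NR_NX_{10}=\frac{y+1-S_N}{u^2-(y+1)^2}.$$
Multiply the second line of \eqref{blocksH} by $f_NR_N$ on the left and by $R_Me_M$ on the right. Using \eqref{blocksL}, we obtain
$$r_N-r_M=(y+1+S_M)B+(y-S_N)A.$$
In terms of $Z_{\pm}=(u\pm S_N)(u\mp S_M)$, this equation reads
$$Z_+\Big(1+\frac{\ve}{(u+y)(u+y+1)}\Big)=Z_-\Big(1+\frac{\ve}{(u-y)(u-y-1)}\Big).$$
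Since $\psi_N/\psi_M=Z_-/Z_+$, $a+b=1$, and $ab=\ve$, this proves (1).

For (2), write $\prod_i(u-y_i)=uQ(u^2)+T(u^2)$, where $Q$ is monic of degree one. Then $S_M=T(u^2)/Q(u^2)$. So $\ve Q(u^2)r_M=T(u^2)-\frac m2Q(u^2)$ is a polynomial, and it must be the constant $\ve f_M(e_M)$. It follows that $f_MK_M^jQ(K_M)e_M=0$ for all $j\geq0$. Lemma \ref{singular} applies to the span of the vectors $K_M^jQ(K_M)e_M$. Since $M$ is simple, $Q(K_M)e_M=0$. Applying the first equation of \eqref{blocksH} to $e_M$ now gives
$$-(y+\tfrac m2)Q(y^2)=\ve f_M(e_M)=T(y^2)-\tfrac m2Q(y^2),$$
that is, $\prod_i(y-y_i)=0$.
\end{proof}

For $n\geq0$, define
\begin{equation}\label{ys}
y_1(n)=-\frac m2+na,\qquad y_2=-\frac m2+b,\qquad y_3(n)=\frac m2-na-b,
\end{equation}
and let $\psi_n(u)$ be the product of the three corresponding factors $\frac{u+y_i}{u-y_i}$. Then $\psi_0=\psi_{\cV}$.

\begin{cor}\label{step}
Suppose that $\psi_M=\psi_n$. Then the channels of $M$ are among $y_1(n),y_2,y_3(n)$. If $y_1(n)$ is a channel, with summand $N$, then $\psi_N=\psi_{n+1}$, and $y_3(n+1)$ is a channel of $N$.
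\end{cor}

\begin{proof}
The first two statements follow from Proposition \ref{fusion}, since $y_1(n)+b=-y_3(n)$ and $y_1(n)+1=-y_3(n+1)$. As $X$ is self-dual, $M$ is a summand of $X\boxtimes N$, and the corresponding channel is $-y_1(n)-1$.
\end{proof}

In particular $\psi_X=\psi_1$. Hence $X\boxtimes X$ is the sum of $\cV$ and at most two further simple modules, whose lowest weights are among $2\Delta+a$ and $2\Delta+b$.

\section{Constraints from rationality}\label{sec:constraints}

\subsection{Wronskians}
The next lemma says when a module can have fewer than three channels.

\begin{lemma}\label{wronskian}
Let $M$ be a simple $\cV$-module.
\begin{enumerate}
\item If $M$ has exactly one channel $y$, then $2y+m\in\Z_{\leq0}$.
\item If $M$ has exactly two channels $y,y'$, then $2(y+y')+m+a$ or $2(y+y')+m+b$ lies in $\Z_{\leq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\leq2$ be the number of summands $N$ of $X\boxtimes M$, and put $\delta_N=\Delta_N-\Delta_M$. Let $E$ be the space spanned by the coefficients of $v_M$ in the products $\cY_1(x,1)\cY_2(x,z)v_M$. By Lemma \ref{multone}, each $N$ contributes one function up to scalar, with leading term $z^{\delta_N-\Delta}$. These exponents are distinct, so $\dim E=d$.

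By (R3), $E$ has a basis near $\infty$ consisting of functions in $z^{-\delta_N-\Delta}\C\{z^{-1}\}$. Near $1$, it is spanned by iterates through the summands of $X\boxtimes X$. The iterate through $\cV$ is unique up to scalar, with leading term $(1-z)^{-2\Delta}$. If $d=2$, it can be completed to a basis by a function in $(1-z)^a\C\{1-z\}$ or $(1-z)^b\C\{1-z\}$. Let $\tau$ be the sum of the $d$ exponents chosen at $1$, so that $\tau=-2\Delta$ if $d=1$, and $\tau\in\{a-2\Delta,\,b-2\Delta\}$ if $d=2$.

The Wronskian of $E$ is therefore
$$z^{\sum_N(\delta_N-\Delta)-\binom d2}\,(1-z)^{\tau-\binom d2}\,G(z),$$
with $G$ entire and nonzero. Near $\infty$ it lies in $z^{-\sum_N(\delta_N+\Delta)-\binom d2}\C\{z^{-1}\}$. So $G$ is a polynomial, and
$$2\sum_N\delta_N+\tau-\binom d2\in\Z_{\leq0}.$$
Now substitute $\delta_N=y+\frac12$ and $2\Delta=1-m$.
\end{proof}

\subsection{Braiding}
The next lemma forbids certain pairs of channels.

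\begin{lemma}\label{skein}
Suppose that $2a\notin\Z$ and that $X$ has three channels. Then no simple module has two distinct channels whose sum is an integer.
\end{lemma}

\begin{proof}
Let $\sigma$ be the braiding of $X\boxtimes X$. By (R2) and Lemma \ref{multone}(1), it acts on a summand $N$ by $e^{\pi i(\Delta_N-2\Delta)}$. Its eigenvalues are thus $e^{-2\pi i\Delta}$, $e^{\pi ia}$, and $e^{\pi ib}=-e^{-\pi ia}$. If $\Pi$ is the projection onto $\cV$, we get
\begin{equation}\label{kauffman}
\sigma-\sigma^{-1}=2i\sin\pi a+\zeta\,\Pi,\qquad \zeta=-2i(\sin\pi m+\sin\pi a).
\end{equation}

For simple $M$, the space $\mathrm{Hom}(M,M\boxtimes X\boxtimes X)$ is a sum of lines indexed by the channels $y$ of $M$, and both $\sigma$ and $\Pi$ act on it. The image of $\Pi$ is spanned by $v=\mathrm{id}_M\boxtimes\mathrm{coev}_X$. Under the duality isomorphism with $\mathrm{End}(M\boxtimes X)$, the components of $v$ correspond to the projections onto the summands, so they are all nonzero. The same applies to the evaluation map. Hence every matrix entry $\Pi_{yy'}$ is nonzero.

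Let $D$ be the diagonal matrix with entries $e^{2\pi i(y+1/2)}$. The double braiding of $M$ with the first copy of $X$ acts as $e^{-2\pi i\Delta}D$. The double braiding of $M\boxtimes X$ with the second copy acts as $e^{-2\pi i\Delta}D^{-1}$, and by the hexagon axioms it equals $\sigma(e^{-2\pi i\Delta}D)\sigma$. So $\sigma^{-1}=D\sigma D$, and \eqref{kauffman} gives
\begin{equation}\label{offdiag}
\big(1-e^{2\pi i(y+y')}\big)\sigma_{yy'}=\zeta\,\Pi_{yy'},\qquad y\neq y'.
\end{equation}
It remains to prove that $\zeta\neq0$.

Suppose that $\zeta=0$. Then $m\notin\Z$. Take $M=X$ and $y=y_1(1)$. The sums of $y$ with the other two channels are $1-m$ and $-b$, which are not integers. By \eqref{offdiag}, row $y$ of $\sigma$ has only a diagonal entry. Since $\sigma v=e^{-2\pi i\Delta}v$ and $v_y\neq0$, this entry is $e^{-2\pi i\Delta}$. The relation $(\sigma D)^2=1$ now gives $2(y+\frac12-\Delta)=2a\in\Z$, a contradiction.
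\end{proof}

\subsection{The sequence of fusion powers}
The hypotheses of Theorem \ref{degenerate} are symmetric in $h_1,h_2,h_3$, so any of them may be rescaled to $-1$. We now return to homogeneous parameters. Fix an ordering $(i,j,k)$ of $\{1,2,3\}$. We call an integer $n\geq1$ a {\it stop} for $(i,j,k)$ if, for some $l\in\Z_{\geq0}$,
\begin{equation}\label{stop}
m=nh_j+h_k+\tfrac l2h_i,\quad\text{or}\quad m=(2n-1)h_j+lh_i,\quad\text{or}\quad m=2nh_j-h_k+lh_i.
\end{equation}

\begin{prop}\label{chain}
For every ordering $(i,j,k)$ there is a stop. Let $n_*$ be the smallest one, and let $1\leq n<n_*$.
\begin{enumerate}
\item We have $m\neq2nh_j+h_k$.
\item If $2h_j\notin\Z h_i$ and $m\notin\{h_k,\,2h_k-h_j\}+\Z_{\geq0}h_i$, then $m-nh_j-h_k\notin\Z h_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale so that $(h_j,h_k,h_i)=(a,b,-1)$, and put $M_1=X$. Suppose that $M_n$ is a simple module with $\psi_{M_n}=\psi_n$ which has $y_3(n)$ as a channel. If all its channels lie in $\{y_2,y_3(n)\}$, Lemma \ref{wronskian} shows that one of
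$$2(m-na-b),\qquad m-2na+a,\qquad m-2na+b$$
lies in $\Z_{\le0}$. This says that $n$ is a stop. So if $n$ is not a stop, Corollary \ref{step} shows that $y_1(n)$ is a channel different from $y_2$ and $y_3(n)$. The corresponding summand $M_{n+1}$ satisfies the same assumptions with $n+1$ in place of $n$.

The lowest weight of $M_n$ is $n\Delta+\binom n2a$, and $a\neq0$. By (R1) the sequence is finite, so a stop exists. For $n<n_*$, the inequality $y_1(n)\neq y_3(n)$ is assertion (1).

Now assume the hypotheses of (2). If $y_1(n)$ and $y_3(n)$ were the only channels of $M_n$, Lemma \ref{wronskian} would place $m-b$ or $m-2b+a$ in $\Z_{\leq0}$, which is excluded. So $M_n$ has three channels for every $1\leq n<n_*$. In particular $X$ has three channels. By Lemma \ref{skein}, $y_1(n)+y_2=-m+na+b$ is not an integer.
\end{proof}

\section{The curves $\Gamma_1$ and $\Gamma_{1/2}$}\label{sec:linear}

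\begin{prop}\label{linear}
If $(c,\lambda)\in\Gamma_1\cup\Gamma_{1/2}$ and $\cN\neq0$, then $\cV$ is not both lisse and rational.
\end{prop}

\begin{proof}
Let $\cH(n)$, $\cA(n)$, $\cF(n)$, and $\cS(n)$ be the Heisenberg, symplectic fermion, free fermion, and $\beta\gamma$ algebras of rank $n$. The supergroup $G=\mathrm{OSp}(n|2n')$ acts on
$$\cB_1=\cH(n)\otimes\cA(n'),\qquad \cB_{1/2}=\cF(n)\otimes\cS(n').$$
The central charge of $\cB_d$ is $dt$, where $t=n-2n'$. The quadratic invariants span a centrally extended Lie conformal algebra. It depends on $(n,n')$ only through the central terms, which are proportional to $t$. Let $\cM_d(t)$, $t\in\C$, be its enveloping vertex algebra. It is freely generated of type $\cW(2,4,\dots)$, and is generated by the fields of weights $2$ and $4$; see \cite{L1,KWY,L2}.

{\it Identification of $\cW$.} Subtracting a multiple of $\Lambda$ from the generator of weight $4$ gives a primary field $W$. Its norm is a nonzero constant times $c(c-c_d)/(5c+22)$ for some $c_d$. Since $\cA(1)^{\mathrm{Sp}_2}$ and $\cF(1)^{\mathrm O_1}$ are Virasoro algebras, $c_1=-2$ and $c_{1/2}=\frac12$. By (E2), $\cN$ vanishes at the point of $\Gamma_d$ with $c=c_d$. So $W$ has nonzero norm at the points under consideration.

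By \cite[Theorem 5.1 and the proof of Corollary 6.1]{KL}, the orbifolds $\cA(n)^{\mathrm{Sp}_{2n}}$ and $\cF(2n)^{\mathrm O_{2n}}$ are the limits at $h_1=0$ of the second and first series in \eqref{curves}, respectively. For large $n$, they are thus quotients of $\Wev(c,\lambda)$ at points of $\Gamma_1$ and $\Gamma_{1/2}$. The quotient maps send $W^4$ to $sW$, where $s^2W_{(7)}W=\cN$. These orbifolds agree with $\cM_d(t)$ below a weight which tends to infinity with $n$. By Zariski density, all the OPEs of $\Wev(c,\lambda)$ hold in $\cM_d(t)$ along a component of this double cover of $\Gamma_d$. Hence $\cV$ is the simple quotient of $\cM_d(t)$, where $t=c/d$. Note that $t\neq0,1$ by (E2).

{\it The case $t\notin\Z$.} The Gram determinant of $\cM_d(t)$ in a fixed weight is a polynomial in $t$. It can be computed for large integers $t$ in a basis of Wick products of the quadratic invariants, which is unitriangularly related to the normally ordered basis. Products with different numbers of free fields are orthogonal. On those with $2j$ fields, the form is a fixed nondegenerate form composed with the Brauer matrix $(t^{\#\text{loops}})$, indexed by pairs of perfect matchings of $2j$ points. The eigenvalues of this matrix are products of factors $t+l$ with $l\in\Z$ \cite{HW}. So $\cM_d(t)$ is simple. Being freely generated, it is not lisse.

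{\it The case $t\in\Z$.} Choose $G$ of superdimension $t$ among the linearly reductive supergroups $\mathrm O_n$, $\mathrm{Sp}_{2n'}$, and $\mathrm{OSp}(1|2n')$. By the first fundamental theorem of invariant theory \cite{W,LZ}, $\cM_d(t)$ maps onto $\cB_d^G$. The invariant form on $\cB_d$ is nondegenerate on $\cB_d^G$, so $\cV\cong\cB_d^G$. Since $t\neq0,1$, $G$ contains a nontrivial torus. Its elements define twisted Fock modules of $\cB_d$ whose lowest weights vary continuously, and these restrict to untwisted $\cV$-modules. So (R1) fails.
\end{proof}

\section{Classification of rational quotients}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\cV$ is lisse and rational, and is not generated by $L$. Then $\cN\neq0$. By Lemma \ref{cover} and Proposition \ref{linear}, $(c,\lambda)$ has the form \eqref{param}. In view of \eqref{curves} and (E2), it suffices to show that $(h,m)$ is principal. Suppose that it is not, so that Theorem \ref{degenerate} and Proposition \ref{chain} apply.

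Rescaling each $h_i$ in turn to $-1$, we obtain $\cV$-modules of lowest weights $\frac12(1+m/h_i)$. These are rational by (R1), and $m\neq0$. After rescaling and permuting, we may therefore assume that
$$(h_1,h_2,h_3)=(p,q,-r),\qquad r=p+q,\qquad m\in\mathbb Q,$$
where $p$ and $q$ are coprime positive integers. One of the $h_i$ is even. Choose an ordering which begins with this index. Since there is a stop, \eqref{stop} shows that $m\in\Z$. There are now three cases.

\smallskip
\noindent{\it Case 1: $m\notin\Z_{\geq0}\,p+\Z_{\geq0}\,q$.} By symmetry we may assume that $p$ is odd. Use the ordering $(1,2,3)$. The second and third equations in \eqref{stop} would place $m$ in $\Z_{\geq0}\,p+\Z_{\geq0}\,q$. The first equation is $m=(n-1)q+(\frac l2-1)p$. Here $l$ is even because $p$ is odd, and so $l=0$. Hence
$$m=(n_*-1)q-p.$$
If $n_*$ is odd, then $(h,m)$ is principal. If $n_*$ is even, then $n=n_*/2$ satisfies $m=2nh_2+h_3$, contrary to Proposition \ref{chain}(1).

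\smallskip
\noindent{\it Case 2: $m=Ap+Bq$ with integers $A,B\geq0$ and $\min(A,B)\leq1$.} By symmetry we may assume that $B\leq1$. If $B=0$, then $(h,m)$ is principal. The same holds if $B=1$ and $A=0$, and also if $B=1$ and $A$ is odd, since then $m=(A-1)h_1-h_3$.

This leaves $m=2n_0p+q$ with $n_0\geq1$. Use the ordering $(3,1,2)$. For $n\leq n_0$, all right-hand sides in \eqref{stop} are smaller than $m$, because $h_3<0$. So $n_0<n_*$. As $m=2n_0h_1+h_2$, this contradicts Proposition \ref{chain}(1).

\smallskip
\noindent{\it Case 3: $m=Ap+Bq$ with integers $A,B\geq0$, and every such expression has $A,B\geq2$.} Since $B$ can be reduced modulo $p$, and $A$ modulo $q$, we have $p,q\geq3$. Hence $r\geq7$. Choose an expression with $|A-B|$ minimal. By symmetry, assume that $n_0=A-B\geq0$.

We claim that $n_0\leq r-4$. Otherwise $A-q\geq B+p-3>0$, and the pair $(A-q,B+p)$ is another expression for $m$. Its entries differ by $|n_0-r|$, which is less than $n_0$ because $2n_0\geq2r-6>r$. This contradicts minimality.

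Write $m=n_0p+Br$, and use the ordering $(3,1,2)$. Let $n\leq n_0+1$. The first equation in \eqref{stop} fails, since
$$np+q\leq n_0p+r<m.$$
The other two equations read
$$(2n-1-n_0)\,p=(B+l)\,r,\qquad (2n+1-n_0)\,p=(B+l+1)\,r.$$
Since $p$ and $r$ are coprime, either one forces $2n+1-n_0\geq r$. But $2n+1-n_0\leq n_0+3<r$. Hence $n_0+1<n_*$.

The hypotheses of Proposition \ref{chain}(2) hold, because $r\nmid2p$, and because $m\geq2r$ exceeds both $q$ and $2q-p$. Yet for $n=n_0+1$ we have
$$m-nh_1-h_2=(B-1)\,r\in\Z h_3.$$
This contradiction completes the proof.
\end{proof}

Creutzig and Linshaw determined where the curve of each orthosymplectic $Y$-algebra meets the curves of \eqref{three}; see Appendices B, C, and D of \cite{CL}. Theorem \ref{main} shows that no rational points are missed by this procedure.

\begin{cor}
Let $C\subseteq\C^2$ be the truncation curve of an orthosymplectic $Y$-algebra, and suppose that it is not one of the curves of \eqref{three}. If the simple quotient of $\Wev(c,\lambda)$ at a point of $C$ is lisse and rational, and is not generated by its Virasoro field, then this point is an intersection point of $C$ with one of those curves.
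\end{cor}

\end{document}
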